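# Quantum oscillations of a square metallic network with electron-electron decoherence: sharp asymptotics in temperature and harmonic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetoconductance harmonics of an infinite square network of diffusive wires when decoherence is due to electron-electron interaction. Existing estimates treat the plaquettes as isolated rings at high temperature, and substitute an effective coherence length at low temperature. We derive the asymptotics from the path integral without either approximation. At high temperature the damping exponent is a geodesic length that depends on the whole network. For the first harmonic we obtain it in closed form, $2.7946\,(a/L_N)^{3/2}$ instead of $\pi(a/L_N)^{3/2}$, where $a$ is the lattice spacing and $L_N$ the Nyquist length. At low temperature the deviation of each harmonic from saturation is half the predicted one. For large harmonic number $n$ we obtain a law valid at all temperatures, in which the decoherence rate is proportional to $T\ln n$. The harmonics therefore decay as $\exp(-\mathrm{const}\sqrt{n\ln n})$.

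## I. Introduction

The weak localization correction of a metallic network oscillates with the magnetic flux [1]. Its $n$-th harmonic counts the closed diffusive trajectories that enclose $n$ plaquettes. At low temperature these trajectories are dephased by the electric noise of the other electrons, as described by Altshuler, Aronov and Khmelnitskii [2]. Their dephasing is then a functional of the path, and it depends on the geometry.

Ludwig and Mirlin [3] found the resulting $T^{1/2}$ exponent for a ring. Texier and Montambaux [4] solved the isolated ring, and Texier [5] examined the effect of leads. Ferrier *et al.* [6] observed the $T^{1/2}$ law in square networks, and noted that a full theory for networks was lacking. Texier, Delplace and Montambaux (TDM) [7] then treated several networks. For the square one they used the ring result at high temperature and a substitution argument at low temperature. The noise correlator was later derived for arbitrary geometries [8]. To our knowledge, the estimates of TDM have remained the only ones for this path integral on the square network.

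Here we determine its leading behaviour in all three limits: $T\to\infty$, $T\to0$, and $n\to\infty$ uniformly in $T$. The formula of TDM is proved in one scaling window. In the other regimes it is replaced by different laws.

Several of our tools are borrowed. Folding a loop into two trajectories and looking for an instanton goes back to Refs. [3,5], where short leads were found to lower the action. The metric of Section IV is of Agmon's type [9]. Section VI uses the polygonal approximation of the Wulff construction [10]. Related isoperimetric problems arise for free paths that enclose a large area [11].

Section II recalls the model and the earlier predictions, and Section III collects the tools. Sections IV, V and VI treat high temperature, low temperature and high harmonics. The Appendix proves that our instanton is the global minimum.

## II. Background

We set the lattice spacing $a$, the diffusion constant and the resistance of one wire equal to 1. The only parameter is
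$$\epsilon=(a/L_N)^3\propto T .$$
Let $\langle\cdots\rangle_t$ denote the unnormalized integral over closed Brownian paths of duration $t$, averaged over the starting point in a unit cell. The generator is $d^2/dx^2$, with Kirchhoff conditions at the nodes. Let $\mathcal N$ be the algebraic area of a path and $R(x,y)$ the resistance between two points.

In the notation of TDM, $R=2W$, and the harmonics $\sigma_n\equiv-\Delta\tilde\sigma_n/a$ are
$$\sigma_n=2\int_0^\infty dt\,\langle\delta_{n,\mathcal N}\,e^{-\Phi}\rangle_t ,\qquad \Phi=\epsilon\int_0^t d\tau\,R\big(x(\tau),x(t-\tau)\big). \tag{1}$$
This is their *model B*. In *model A*, $\Phi$ is replaced by $\gamma t$, and we write $\sigma_n^A(\gamma)$ for the harmonics. We take $n\ge1$ throughout.

At high temperature TDM argue that the network does not matter. The ring exponent $\frac\pi8 n(L/L_N)^{3/2}$ with $L=4a$ then gives
$$\ln\sigma_n\simeq-\pi n\sqrt\epsilon . \tag{2}$$
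At low temperature they use the continuum limit of model A,
$$\sigma_n^A\simeq\frac{\mathcal F_3(\pi n\gamma)}{4\pi n},\qquad \mathcal F_3(\xi)=\int_0^\infty dy\,\frac{e^{-\xi/y}}{\cosh^2y}, \tag{3}$$
with the substitution $\gamma\to\frac{\epsilon}{2\pi}\ln\frac1\epsilon$. This predicts the tail $\ln\sigma_n\simeq-2\sqrt{\epsilon n\ln(1/\epsilon)}$, and a deviation $\frac{\epsilon}{8\pi}\ln^2\frac1\epsilon$ from the zero-temperature value.

## III. General formalism

Below, $c$ and $C$ are positive constants that may change from line to line.

### A. The resistance

Between nodes, $R=\frac12$, $\frac2\pi$ and $2-\frac4\pi$ for the separations $(1,0)$, $(1,1)$ and $(2,0)$. It is at least $\frac12$ for distinct nodes, and grows as $\frac1\pi\ln(\text{distance})+O(1)$ [12].

Let $x$ lie on the wire $\alpha\beta$ at distance $s$ from $\alpha$, and let $y$ lie outside that wire. Injecting a unit current at $x$ amounts to injecting $1-s$ at $\alpha$ and $s$ at $\beta$, with an extra dissipation $s(1-s)$. Since $R(\alpha,\beta)=\frac12$, this gives
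$$R(x,y)=(1-s)R(\alpha,y)+sR(\beta,y)+\tfrac12s(1-s). \tag{4}$$
For two points at distance $d$ on the same wire, $R=d-d^2/2$. Hence $R$ is Lipschitz, and
$$R(x,y)=\tfrac1\pi\ln(1+|x-y|)+O(1),\qquad R(x,y)\ge c\ln(1+|x-y|). \tag{5}$$

### B. Winding properties

We attach to the position an area coordinate $A$, with $dA=\frac12x\wedge dx$. The pair $\hat x=(x,A)$ diffuses on a covering network, the Cayley graph of the discrete Heisenberg group. Call its heat kernel $\hat P_t$ and its distance $\hat d$. A loop has $\mathcal N=n$ when its lift ends at $\hat x+n\equiv(x,A+n)$.

If a path has displacement $r$ and encloses an area $m$ with its chord, the distance between its lifted ends satisfies
$$c(|r|+|m|^{1/2})\le\hat d\le C(1+|r|+|m|^{1/2}).$$

We use one published estimate. Cayley graphs of polynomial growth satisfy volume doubling and the Poincaré inequality, and so do the corresponding networks of wires [13]. These two properties imply the parabolic Harnack inequality and two-sided Gaussian bounds [14]. Here they read, for all $t>0$,
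$$\frac{c\,e^{-C\hat d^2/t}}{V(t)}\le\hat P_t\le\frac{C\,e^{-c\hat d^2/t}}{V(t)},\qquad V(t)=t^{1/2}+t^2 . \tag{6}$$
The same bounds hold on the planar network with $V=t^{1/2}+t$.

Let $G_\gamma=\int_0^\infty dt\,e^{-\gamma t}\hat P_t$. Integrating Eq. (6) gives
$$G_0\le\frac{C}{1+\hat d^2},\qquad G_\gamma\ge\frac{c}{\Delta^2}\,e^{-C\sqrt\gamma\,\Delta}\quad\text{for }\Delta\ge\max(1,\gamma^{-1/2},\hat d). \tag{7}$$
For the second bound it suffices to keep the times $\Delta/\sqrt\gamma\le t\le2\Delta/\sqrt\gamma$.

The two Cartesian coordinates of $x$ are orthogonal martingales. Their quadratic variations add up to $2t$, and each is asymptotic to $t$. By the martingale central limit theorem and the convergence of stochastic integrals [15], $(x/\sqrt t,A/t)$ converges in law to planar Brownian motion with its Lévy area. The Harnack inequality makes the rescaled kernels equicontinuous, so the densities converge too. Lévy's formula [16], with two wires per cell, then gives
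$$P_n(t)\equiv\langle\delta_{n,\mathcal N}\rangle_t=\frac{1}{8t^2}\left[\frac1{\cosh^2(\pi n/t)}+o(1)\right] \tag{8}$$
as $t\to\infty$ with $n/t$ bounded. This is the winding law used by TDM.

The bound on the quadratic variations also shows that, for any vector $p$,
$$\exp\big[p\cdot(x(s)-x(0))-|p|_\infty^2\,s\big]\quad\text{is a supermartingale.} \tag{9}$$

### C. Folding the trajectory

The two halves $x_1(s)=x(s)$ and $x_2(s)=x(t-s)$ of a loop are independent Brownian paths that start together and are required to meet. Put $r=x_1-x_2$ and $X=(x_1+x_2)/2$. The dephasing, and the area of the loop closed by a chord, accumulate locally in time:
$$\Phi(s)=2\epsilon\int_0^sR(x_1,x_2)\,ds',\qquad m(s)=\int_0^s r\wedge dX .$$
Let $D_j$ be the set of states with $r=0$ and $m=j$. The loops in Eq. (1) are the pairs that go from $D_0$ to $D_n$.

Let $\tau$ be a stopping time not later than the first visit to $D_n$, and discard the dephasing after $\tau$. By the Markov property, the weight of all ways of closing the loop is then at most $G_0(\hat x_1,\hat x_2+n)$. Equation (7) gives
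$$\sigma_n\le C\sup_{x}\ \mathbb E_x\!\left[\frac{e^{-\Phi(\tau)}}{1+|r(\tau)|^2+|m(\tau)-n|}\,;\ \tau<\infty\right]. \tag{10}$$

## IV. High temperature

Define the *length* of a piecewise linear pair of paths as $\int ds\,\sqrt{2R(x_1,x_2)\,(\dot x_1^2+\dot x_2^2)}$. Let $S_n$ be the infimum of this length from $D_0$ to $D_n$. We show that, for every fixed $n$,
$$\boxed{\ \lim_{\epsilon\to\infty}\frac{\ln\sigma_n}{\sqrt\epsilon}=-S_n\ } \tag{11}$$
and that
$$\boxed{\ S_1=\frac{\pi+2}{2}\left[\frac1{\sqrt2}+\frac1{\sqrt\pi}\arctan\sqrt{\frac2\pi}\,\right]=2.7946\ldots\ } \tag{12}$$

### A. The geodesic law

**Upper bound.–** Let $U(x_1,x_2,m)$ be the infimum of the length from $D_0$ to a given state. It is continuous. It equals $S_j$ on $D_j$, because the two particles move together at no cost.

By Eq. (5), $r$ stays bounded on paths of bounded length. On such paths $|r|\le C\sqrt R$, so $m$ stays bounded as well. Only finitely many $S_j$ therefore lie below $S_n+1$.

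Fix a small $\delta>0$, and remove from $[0,S_n]$ neighbourhoods of these values, of total size $\delta$. A state with small $R$ is within length $CR^{3/2}$ of some $D_j$. Hence $R$ is bounded below on the states whose $U$ lies in the remaining set. Cut that set into finitely many short intervals.

Suppose that the pair reaches the lower end of an interval $[u,u+h]$ for the first time, with $R=R_0$. Measure the subsequent displacement by $(d_1^2+d_2^2)^{1/2}$, where $d_i$ is the distance travelled by particle $i$ from its position at that time, measured along the network. Put
$$\varrho=h/\sqrt{2(1+\delta)R_0}.$$
If $h$ is small enough, $|R/R_0-1|\le\delta$ in the ball of radius $\varrho$. The pair must leave this ball before $U$ reaches $u+h$.

In such a small ball, $d_i$ is the $\ell^1$ norm of the displacement. Apply Eq. (9) to the two particles with the vectors $\sqrt\nu\cos\alpha\,(\pm1,\pm1)$ and $\sqrt\nu\sin\alpha\,(\pm1,\pm1)$, for finitely many angles $\alpha$. This shows that the exit time $\theta$ obeys
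$$\mathbb E\,e^{-\nu\theta}\le C_\delta\, e^{-(1-\delta)\sqrt\nu\varrho}.$$
With $\nu=2\epsilon(1-\delta)R_0$, crossing the interval costs a factor at most $C_\delta e^{-(1-2\delta)h\sqrt\epsilon}$.

We multiply over the intervals and use Eq. (10) at the first visit to $D_n$. The result is
$$\limsup_{\epsilon\to\infty}\ \epsilon^{-1/2}\ln\sigma_n\le-(1-2\delta)(S_n-\delta).$$

**Lower bound.–** Take a pair of paths of length below $S_n+\delta$, starting anywhere in the cell. Parametrize it by $\frac14(\dot x_1^2+\dot x_2^2)=2R+\kappa$, with $\kappa>0$ small. It unfolds into a loop $y$ of duration $t_0$, with
$$\int_0^{t_0}du\,\big[\tfrac14\dot y^2+R(y(u),y(t_0-u))\big]\le S_n+2\delta .$$
Keep only the Brownian loops of duration $t_0/\sqrt\epsilon$ whose lift stays within a small distance $\eta$ of the lift of $y(\sqrt\epsilon\,\tau)$. They have $\mathcal N=n$ and $\Phi\le\sqrt\epsilon\,(\int R\,du+2\eta t_0)$.

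To bound their weight, divide the loop into steps much shorter than $\eta$. By the method of images, the heat kernel near a node is at least half that of a line. Requiring a step to stay in the tube changes the kernel by a factor $1-o(1)$ as $\epsilon\to\infty$. Chaining the steps through small neighbourhoods of their prescribed end points gives a weight at least
$$\exp\Big[-\sqrt\epsilon\,\Big(\tfrac14\!\int\dot y^2du+\delta\Big)\Big].$$
The same estimate holds for nearby starting points and for durations that differ by a small fraction. Integrating over both, and letting $\eta,\delta\to0$, proves Eq. (11).

### B. The first harmonic

Let the two particles start from the middle of a wire, go symmetrically around one plaquette, and meet in the middle of the opposite wire. On the first and last wires $R=d-d^2/2$. On the two facing wires, Eq. (4) gives $R=\frac12+\frac4\pi s(1-s)$. The length of this path is
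$$2\int_0^1dd\,\sqrt{d-\tfrac12d^2}+2\int_0^1ds\,\sqrt{\tfrac12+\tfrac4\pi s(1-s)}=1.1107+1.6839, \tag{13}$$
which is the right side of Eq. (12). The Appendix shows that no loop with nonzero area is shorter.

Going around a row of $n$ plaquettes repeats only the second term of Eq. (13). In particular $S_2\le4.479$, whereas Eq. (2) gives $2\pi$.

The trajectory indeed stays on a single plaquette when $n=1$. The noise that it sees is nevertheless set by the resistance of the whole network, whose other wires act as shunts.

**Comparison with experiment.–** Ferrier *et al.* [6] described the first harmonic by $e^{-4a/L_\varphi^{\rm osc}}$, and the envelope by the length $L_\varphi^{\rm env}=\sqrt2L_N$. They wrote $L_\varphi^{\rm osc}/a=\varpi\,(L_\varphi^{\rm env}/a)^{3/2}$.

The isolated ring gives $\varpi=2^{5/4}/\pi\simeq0.76$. Equation (12) gives
$$\varpi=2^{5/4}/S_1\simeq0.851 ,$$
and the measured value is $\varpi\simeq0.85$. So close an agreement may be partly accidental. No error bar was quoted for $\varpi$, the data are not deep in the asymptotic regime, and Eq. (11) ignores prefactors.

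## V. Low temperature

### A. Comparison between models A and B

Put $\Phi_0(t)=\frac{\epsilon}{2\pi}\,t\ln(1+t)$. For all $n$, $t$ and $\epsilon$,
$$\Big|\langle\delta_{n,\mathcal N}\,e^{-\Phi}\rangle_t-P_n(t)\,e^{-\Phi_0(t)}\Big|\le C\,\frac{\min(\epsilon t,1)}{V(t)} . \tag{14}$$
The bound $C/V(t)$ follows from Eq. (6). For the other bound we use
$$|e^{-\Phi}-e^{-\Phi_0}|\le\epsilon\int_0^td\tau\,\Big|R(x(\tau),x(t-\tau))-\tfrac1{2\pi}\ln(1+t)\Big| .$$
The points $x(\tau)$ and $x(t-\tau)$ cut the loop into two arcs. Call $u\le t/2$ the duration of the shorter one. Once averaged over the cell, the loop measure is invariant under cyclic shifts of time, so we may start the loop with that arc.

Bound the kernel of the longer arc by $C/V(t)$. The shorter arc is then a free Brownian path. By Eq. (5) and the planar Gaussian bound,
$$\mathbb E\,\big|R(x(0),x(u))-\tfrac1{2\pi}\ln(1+u)\big|\le C .$$
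The integrand thus contributes at most $C[1+\ln(t/u)]/V(t)$. Its integral over $\tau$ is at most $Ct/V(t)$, which proves Eq. (14).

### B. Saturation of the harmonics

Fix $n$ and integrate Eq. (14) over $t$:
$$\sigma_n(0)-\sigma_n(\epsilon)=2\int_0^\infty dt\,P_n(t)\,(1-e^{-\Phi_0})+O\big(\epsilon\ln\tfrac1\epsilon\big).$$
Let $t_*=1/(\epsilon\ln\frac1\epsilon)$. The times $t>t_*$ contribute $O(1/t_*)$. For $t<t_*$ we write $1-e^{-\Phi_0}=\Phi_0+O(\Phi_0^2)$, and the quadratic term again contributes $O(\epsilon\ln\frac1\epsilon)$.

By Eq. (8), what remains is asymptotic to $\frac{\epsilon}{8\pi}\int_1^{t_*}dt\,\ln t/t$. Hence, as $\epsilon\to0$,
$$\boxed{\ \sigma_n(0)-\sigma_n(\epsilon)=\frac{\epsilon}{16\pi}\,\ln^2\frac1\epsilon\ \,[1+o(1)]\ } \tag{15}$$
This is half the prediction of TDM. All time scales below $t_*$ contribute, and the logarithm in the decoherence rate varies across them.

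### C. The scaling window

Define
$$\gamma_n=\frac{\epsilon}{2\pi}\ln n . \tag{16}$$
Let $n\to\infty$ with $\pi n\gamma_n\to\xi\in[0,\infty)$, so that $n\epsilon\to0$. Set $t=ny$. Then $\Phi_0\to\xi y/\pi$. The error in Eq. (14), multiplied by $n^2$, is $O(n\epsilon/y)$ and tends to zero.

Equation (6) provides the integrable majorant $Cy^{-2}e^{-c/y}$. Dominated convergence and Eq. (8) give
$$\boxed{\ 4\pi n\,\sigma_n\to\mathcal F_3(\xi)\ } \tag{17}$$
For $\xi>0$ we have $\ln n\sim\ln(1/\epsilon)$. In this window the substitution of TDM is therefore correct.

## VI. The tail of the harmonics

Consider the convex set
$$K_\gamma=\{p\in\mathbb R^2:\ \cosh p_1+\cosh p_2\le2\cosh\sqrt\gamma\},$$
and denote its area by $|K_\gamma|$. Let $n\to\infty$ and $n\gamma_n\to\infty$, with $\epsilon$ otherwise varying arbitrarily. We show that
$$\boxed{\ \ln(n\sigma_n)=-[2+o(1)]\,\sqrt{n\,|K_{\gamma_n}|}\ } \tag{18}$$
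Equations (17) and (18) together cover every way of sending $n$ to infinity.

The set $K_\gamma$ contains the square $|p|_\infty\le\sqrt\gamma$. It is contained in the disc $|p|\le\sqrt{2\gamma}$, because $\cosh\sqrt u$ is convex. The rescaled set $K_\gamma/\sqrt\gamma$ varies continuously from the disc at $\gamma=0$ to the square at $\gamma=\infty$. In particular, changing $\gamma$ by a factor $1+o(1)$ does not affect Eq. (18).

We write $\gamma=\gamma_n$, $K=K_\gamma$ and $\Lambda=\sqrt{n\gamma}$, so that
$$4\Lambda\le2\sqrt{n|K|}<6\Lambda .$$
Passing to subsequences, we may assume that $\gamma$ either stays bounded or tends to infinity.

### A. Lower bound: model A

Observed at successive nodes, the Brownian path is a simple random walk. A step to a given neighbour, weighted by $e^{-\gamma t}$, has weight $1/(4\cosh\sqrt\gamma)$ [17]. Reaching the first node costs a factor $e^{-o(\Lambda)}$.

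Fix a small $\eta>0$. We construct walks that end within distance $\Delta=\eta\sqrt n$ of $\hat x+n$. By Eq. (7), closing them costs a factor at least $c\,n^{-1}e^{-C\eta\Lambda}$.

**Large $\gamma$.–** Follow the boundary of a square of side $\lfloor\sqrt n\rfloor$. This walk ends within distance $O(n^{1/4})$ of the target. Its weight is at least $e^{-4\sqrt n(\sqrt\gamma+\ln4)}=e^{-[2+o(1)]\sqrt{n|K|}}$.

**Bounded $\gamma$.–** For $p\in\partial K$, the numbers $e^{p\cdot e}/(4\cosh\sqrt\gamma)$ are probabilities for the four steps $e$. Their mean is
$$v(p)=\frac{(\sinh p_1,\sinh p_2)}{2\cosh\sqrt\gamma}.$$
Move $p$ along $\partial K$ according to $\dot p=\sqrt{|K|/n}\;Jv(p)$, where $J$ is the rotation by $\pi/2$. The period is of order $n/\Lambda$; call its integer part $N$. The curve $y$ with velocity $v(p)$ is a rotated and dilated copy of $\partial K$. It encloses the area $n$, and $\oint p\cdot dy=2\sqrt{n|K|}$.

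Draw $N$ independent steps $e_k$, using the probabilities attached to $p(k)$. The means of the following quantities are Riemann sums, and their variances are sums over independent steps:

- The end point $\sum e_k$ has mean $O(1)$ and variance $O(n/\Lambda)$.
- The area $\frac12\sum_{j<k}e_j\wedge e_k$ has mean $n[1+o(1)]$ and variance $O(Nn+N^2)=O(n^2/\Lambda)$.
- The sum $\sum p(k)\cdot e_k$ has mean $[2+o(1)]\sqrt{n|K|}$ and variance $O(\Lambda)$.

By Chebyshev's inequality, with probability close to 1 the walk ends within $\Delta$ of the target and the last sum is $[2+o(1)]\sqrt{n|K|}$. The true weight of a walk is its probability times $e^{-\sum p(k)\cdot e_k}$.

Letting $\eta\to0$, we obtain in both cases
$$n\sigma_n^A(\gamma)\ge e^{-[2+o(1)]\sqrt{n|K|}} . \tag{19}$$

### B. Lower bound: model B

Keep the loops on which neither coordinate changes by as much as $7\sqrt n$. By Eq. (5) they have $\Phi\le\gamma''t$, with $\gamma''=\gamma[1+o(1)]$.

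The other loops have weight at most $Cn^{-1}e^{-7\sqrt{n\gamma''}}$ in model A with rate $\gamma''$. To see this, stop them on leaving the box and use Eqs. (9) and (7). This weight is negligible compared with Eq. (19). Hence Eq. (19) also holds for $\sigma_n$.

### C. Upper bound

Here we must exclude loops that enclose a large area while $x_1$ and $x_2$ stay close, where the decoherence is weak.

**Polygonal approximation.–** Fix a small $\delta>0$, then a small $\eta>0$, and put $\rho=\eta\sqrt n$. A *step* begins as soon as $|r|\ge2\rho$ and the previous step is over. It ends when the displacements since its beginning satisfy $|\Delta x_1|+|\Delta x_2|=\rho$. During a step $|r|\ge\rho$, so Eq. (5) gives $\epsilon R\ge\gamma'$, with $\gamma'=\gamma[1-o(1)]$.

Introduce the norm $\|z\|=\max_{p\in K}p\cdot z$. It lies between $\sqrt\gamma|z|$ and $\sqrt{2\gamma}|z|$. Step $k$ has the size
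$$\ell_k=\|\Delta_kx_1\|+\|\Delta_kx_2\|\ge\eta\Lambda .$$
If $\theta_k$ is its duration, then conditionally on the past, and for large $n$,
$$\mathbb E\,\exp\big[(1-\delta)\ell_k-2\gamma'\theta_k\big]\le C_\delta . \tag{20}$$

To prove Eq. (20) for bounded $\gamma$, take $p\in\partial K_{\gamma'}$. Extend $e^{p\cdot x}$ from the nodes to the wires as a solution of $\phi''=\gamma'\phi$. The Kirchhoff condition is exactly the equation of $\partial K_{\gamma'}$. Thus $\phi(x(s))e^{-\gamma's}$ is a positive local martingale, and $\phi\,e^{-p\cdot x}$ is bounded above and below. For $\gamma\to\infty$, use Eq. (9) with $|p|_\infty\le\sqrt{\gamma'}$ instead.

In either case $(1-\delta)K$ lies in the convex hull of finitely many such vectors $p$, whose number depends only on $\delta$. So $e^{(1-\delta)\|z\|}\le\sum_pe^{p\cdot z}$, and optional stopping gives Eq. (20).

Let $\tau$ be the first time at which $|r|\le\rho$ and $|m-n|\le\eta n$. At that time one of the two inequalities is an equality. Equation (10) therefore gives
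$$n\sigma_n\le C\eta^{-2}\,\sup_x\mathbb E_x\big[e^{-\Phi(\tau)};\,\tau<\infty\big]. \tag{21}$$
No step is in progress at time $\tau$. Let $\ell$ be the total size of the completed steps, and put $\ell_0=2(1-\delta)\sqrt{n|K|}$. We distinguish three cases.

**(i) $\Phi(\tau)\ge6\Lambda$.–** This case contributes at most $e^{-6\Lambda}$ to the expectation.

**(ii) $\ell\ge\ell_0$.–** The total size reaches $\ell_0$ within $6/\eta+1$ steps. By Eq. (20), this case contributes at most $C_{\delta,\eta}\,e^{-(1-\delta)\ell_0}$.

**(iii) $\Phi(\tau)<6\Lambda$ and $\ell<\ell_0$.–** There are now at most $6/\eta$ steps. Let $\tilde r$ equal $r_k$, the value of $r$ at the beginning of step $k$, during that step. Let $\tilde r=0$ outside the steps. Then
$$m(\tau)=\sum_kr_k\wedge\Delta_kX+Z(\tau),\qquad Z=\int(r-\tilde r)\wedge dX .$$

We first bound the sum. Wulff's inequality states that a closed polygon with edges $z_i$ and algebraic area $A$ obeys
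$$\Big(\sum\|z_i\|\Big)^2\ge4|K|\,|A| .$$
For convex polygons this is Minkowski's mixed-area inequality. The general case follows because ordering the edges by direction gives a convex polygon of no smaller area.

Group the steps into maximal uninterrupted runs. A run begins and ends with $|r|\le2\rho$. Its two polygonal chains and the two end chords form a closed polygon, of area $\sum(r_k+\frac12\Delta_kr)\wedge\Delta_kX$.

If the run has size $\ell'\ge\eta\Lambda$, the perimeter of this polygon in the norm $\|\cdot\|$ is at most $\ell'+6\eta\Lambda$. Its square is at most $\ell'^2+48\eta\Lambda\ell'$. Moreover $\frac12|\Delta_kr\wedge\Delta_kX|\le\rho^2/4$. Summing over the runs, and using $\ell<6\Lambda$ and $|K|\ge4\gamma$, we find
$$\Big|\sum_kr_k\wedge\Delta_kX\Big|\le\frac{\ell^2}{4|K|}+20\eta n\le(1-\delta)^2n+20\eta n .$$
Since $m(\tau)\ge(1-\eta)n$, this forces $Z(\tau)\ge\delta n$ once $21\eta\le\delta(1-\delta)$.

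We now bound the martingale $Z$. At all times,
$$|r-\tilde r|^2\le C\rho^2R/\ln\rho .$$
During a step this follows from $|r-\tilde r|\le\rho\le|r|$ and Eq. (5). Outside the steps it follows from $|r|\le2\rho$, from Eq. (5), and from the fact that $u^2/\ln(1+u)$ is increasing.

The quadratic variation of $Z$ is thus controlled by the dephasing itself:
$$[Z]_\tau\le C\eta^2n\,\Phi(\tau)/\gamma\le C\eta^2n^2/\Lambda .$$
By the exponential martingale inequality, case (iii) has probability at most $e^{-c\delta^2\Lambda/\eta^2}$. This is below $e^{-6\Lambda}$ for small $\eta$.

Adding the three cases in Eq. (21) gives
$$n\sigma_n\le C_\delta\exp\big[-2(1-\delta)^2\sqrt{n|K|}\big].$$
Letting $\delta\to0$ completes the proof of Eq. (18).

### D. Limiting behaviours

The area $|K_\gamma|$ behaves as $2\pi\gamma$ for small $\gamma$, and as $4\gamma$ for large $\gamma$. Therefore
$$\ln(n\sigma_n)\simeq\begin{cases}-2\sqrt{\epsilon\,n\ln n}, & 1/n\ll\gamma_n\ll1,\\[4pt] -\sqrt{(8/\pi)\,\epsilon\,n\ln n}, & \gamma_n\gg1 .\end{cases} \tag{22}$$
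In both lines the exponent is proportional to $T^{1/2}$, with no logarithm of the temperature. The first line agrees with the tail of TDM only when $\ln n\sim\ln(1/\epsilon)$.

At any fixed temperature the second line eventually applies. Since it is uniform in $\epsilon$, comparison with Eq. (11) also shows that
$$S_n\sim\sqrt{(8/\pi)\,n\ln n}\qquad(n\to\infty),$$
instead of the linear growth in Eq. (2).

## VII. Conclusion

We have obtained the leading asymptotics of the harmonics of the square network within model B. The table compares them with the previous estimates, with $\epsilon=(a/L_N)^3$ and $\gamma_n=\epsilon\ln n/2\pi$.

| Regime | Quantity | TDM [7] | This work |
|---|---|---|---|
| $\epsilon\to\infty$, $n=1$ | $-\ln\sigma_1$ | $\pi\sqrt\epsilon$ | $2.7946\,\sqrt\epsilon$ |
| $\epsilon\to\infty$, $n$ fixed | $-\ln\sigma_n$ | $\pi n\sqrt\epsilon$ | $S_n\sqrt\epsilon$, with $S_n\sim\sqrt{\frac8\pi n\ln n}$ |
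| $\epsilon\to0$, $n$ fixed | $\sigma_n(0)-\sigma_n(\epsilon)$ | $\frac{\epsilon}{8\pi}\ln^2\frac1\epsilon$ | $\frac{\epsilon}{16\pi}\ln^2\frac1\epsilon$ |
| $n\to\infty$, $n\gamma_n$ finite | $4\pi n\sigma_n$ | $\mathcal F_3$ | $\mathcal F_3(\pi n\gamma_n)$, now proved |
| $n\to\infty$, $n\gamma_n\to\infty$ | $-\ln(n\sigma_n)$ | $2\sqrt{\epsilon n\ln\frac1\epsilon}$ (low $T$) | $2\sqrt{n\lvert K_{\gamma_n}\rvert}$ (all $T$) |

Two physical statements follow. The rings of a square network never become independent, even at high temperature, because they share their resistance. Also, no single coherence length describes all harmonics, since a loop of area $n$ probes the resistance at the scale $\sqrt n$.

The results concern Eq. (1), which assumes classical noise and neglects the penetration of the field in the wires. We have not obtained the prefactors in Eqs. (11) and (18), nor $S_n$ in closed form for $n\ge2$. The constant $S_1$ is the prediction most accessible to experiment.

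## Appendix: The shortest loop

We prove that every pair of paths with nonzero winding has length at least that of Eq. (13).

**Reduction.–** Unfold the network into its covering tree. Let $d$ be the distance between the two particles when the paths are lifted from their common starting point. Let $d'$ be the same distance when they are lifted from their meeting point.

A loop with nonzero winding is not contractible, and the shortest such loop has four wires. Hence $d+d'\ge4$ at all times. The path therefore contains a passage from $d=0$ to $d=2$, followed by a passage from $d'=2$ to $d'=0$. It suffices to show that each passage has at least half the length in Eq. (13).

**Coordinates.–** Let $\zeta/2$ be the distance from the midpoint of the pair to the nearest node. Put
$$w=1-\zeta\in[0,1],\qquad q=d-1\in[-1,1],\qquad z=1-q .$$
The length element is $\sqrt{R\,(dq^2+dw^2)}$. Define
$$f=\begin{cases}\frac12(1-q^2),&q\le0,\\ \frac12+\frac1\pi(1-z^2),&q\ge0,\end{cases}\qquad Q=\big[(1-|q|)^2-\zeta^2\big]_+,\qquad M=\min(w,q_+)^2 .$$
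With $b=\frac12-\frac1\pi$, we have
$$R\ge f+\frac{Q}{2\pi}-bM . \tag{A1}$$
To check this, use Eq. (4) in the three possible configurations. In each, $s$ and $s'$ are the distances from the particles to the nearest nodes lying between them.

- With no node between the particles ($q\le-w$), $R=d-\frac12d^2$.
- With one node ($|q|\le w$), $d=s+s'$ and $\zeta=|s-s'|$. Then $R\ge d-\frac12d^2+\frac2\pi ss'$.
- With two nodes ($q\ge w$), $q=s+s'$ and $w=|s-s'|$. Then $R\ge\frac12-\frac12w^2+\frac2\pi(q-2ss')$.

Each right side equals that of Eq. (A1). Half of Eq. (13) is $\int_{-1}^1\sqrt f\,dq$.

**A comparison function.–** Put $\lambda=\frac3{40}$ and $\mu(q)=\frac18+\frac3{40}z^2$, and define
$$u(q,w)=\int_{-1}^q dq'\,\big(\sqrt f+\lambda Q-\mu M\big).$$
Clearly $u(-1,w)=0$. Direct integration gives
$$\int_{-1}^1Q\,dq=2\int_0^1M\,dq=2w^2-\tfrac43w^3 .$$
On $[0,1]$ the function $\mu$ decreases and has mean $2\lambda$, while $M$ increases. Chebyshev's integral inequality gives $\int\mu M\le2\lambda\int M$. Hence $u(1,w)\ge\int_{-1}^1\sqrt f\,dq$.

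It remains to prove $|\nabla u|^2\le R$, since the length of a path then bounds the increase of $u$ along it.

**The gradient.–** From $Q\le1$ and $M\le q^2$ we obtain
$$u_q^2\le f+2\sqrt f\,(\lambda Q-\mu M)+\lambda^2Q+\mu^2q^2M .$$
We claim that
$$u_w^2\le2\lambda^2Q+kM,\qquad k=0.006+0.084z^2 .$$
For $q\le-w$ we have $u_w=0$. For $|q|\le w$ we have $u_w=2\lambda\zeta(q+w)$ and $Q\ge2\zeta(w-|q|)$. There are three remaining cases.

- If $-w\le q\le0$, then $0\le u_w\le\lambda Q$.
- If $0\le q\le w$, write $(q+w)^2=4q^2+(w-q)(w+3q)$. Since $\zeta\le z$ and $\zeta(w+3q)\le1$, we get $u_w^2\le0.09z^2M+2\lambda^2Q$. Finally $0.09z^2\le k$.
- If $q\ge w$, then $u_w=2w\,[\,z/8+(\zeta-\zeta^3+z^3)/40\,]$, with $z\le\zeta$.

In the last case,
$$0\le\zeta-\zeta^3+z^3\le z+(1-z)\,\zeta(1-\zeta^2)\le z+0.4(1-z).$$
It follows that $u_w^2\le4(0.01+0.14z)^2M\le kM$, which proves the claim.

Adding the two bounds,
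$$|\nabla u|^2\le f+\big(2\lambda\sqrt f+3\lambda^2\big)Q-\big(2\mu\sqrt f-\mu^2q^2-k\big)M .$$
Since $2\sqrt f\le1.81$, the coefficient of $Q$ is below $0.153<1/2\pi$.

The term in $M$ matters only for $q\ge0$. There $2\sqrt f\ge1.8-0.4z^2$, by concavity in $z^2$. Also $\mu^2q^2\le(1-z^2)/64$, because $(1+0.6z^2)(1-z)\le1$ and $1+0.6z^2\le1+z$. Therefore
$$2\mu\sqrt f-\mu^2q^2-k\ \ge\ 0.225+0.055z^2-\frac{1-z^2}{64}-k\ \ge\ 0.19>b .$$
With Eq. (A1), this gives $|\nabla u|^2\le R$ and proves Eq. (12).

## References

[1] B. L. Altshuler, A. G. Aronov and B. Z. Spivak, JETP Lett. **33**, 94 (1981).

[2] B. L. Altshuler, A. G. Aronov and D. E. Khmelnitskii, J. Phys. C **15**, 7367 (1982).

[3] T. Ludwig and A. D. Mirlin, Phys. Rev. B **69**, 193306 (2004).

[4] C. Texier and G. Montambaux, Phys. Rev. B **72**, 115327 (2005); **74**, 209902(E) (2006).

[5] C. Texier, Phys. Rev. B **76**, 153312 (2007).

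[6] M. Ferrier, A. C. H. Rowe, S. Guéron, H. Bouchiat, C. Texier and G. Montambaux, Phys. Rev. Lett. **100**, 146802 (2008).

[7] C. Texier, P. Delplace and G. Montambaux, arXiv:0907.3133 (2009).

[8] M. Treiber, C. Texier, O. M. Yevtushenko, J. von Delft and I. V. Lerner, arXiv:1105.0554 (2011).

[9] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[10] R. Dobrushin, R. Kotecký and S. Shlosman, *Wulff Construction: A Global Shape from Local Interaction* (AMS, 1992).

[11] A. Hammond and Y. Peres, arXiv:math/0411540; V. Vysotsky, arXiv:2306.12359.

[12] J. Cserti, Am. J. Phys. **68**, 896 (2000).

[13] T. Coulhon and L. Saloff-Coste, Rev. Mat. Iberoam. **9**, 293 (1993); M. T. Barlow and R. F. Bass, Trans. Amer. Math. Soc. **356**, 1501 (2004).

[14] K.-T. Sturm, J. Math. Pures Appl. **75**, 273 (1996); S. Haeseler, arXiv:1101.3010.

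[15] T. G. Kurtz and P. Protter, Ann. Probab. **19**, 1035 (1991).

[16] P. Lévy, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (1951), p. 171.

[17] This reduction of model A to the lattice underlies B. Douçot and R. Rammal, J. Physique **47**, 973 (1986).
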